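# A short proof of the weak-type inequality for conditioned square functions of noncommutative martingales

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short, self-contained proof of Randrianantoanina's weak-type $(1,1)$ inequality for conditioned square functions of noncommutative martingales, including the simultaneous $L^2$-estimate. The decomposition comes from one telescoping series and uses no triangular truncation. We also show that its three adapted sequences cannot in general be chosen to be martingale differences, even for classical martingales.

## 1. Introduction

For $p\ge 2$, the Burkholder/Rosenthal inequalities compare the $L^p$-norm of a martingale with the norm of its conditioned square function plus the $l^p(L^p)$-norm of its differences. Junge and Xu [6] extended them to noncommutative martingales and to the range $1<p<2$. In that range the martingale has to be split into a diagonal part, a column part and a row part.

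Randrianantoanina [10, Theorem 3.1] found the endpoint result at $p=1$. The differences of a finite $L^2$-martingale $x$ can be written as $dx_n=a_n+b_n+c_n$, with $a,b,c$ adapted, so that

$$
\Big\|\sum_n a_n\otimes e_{n,n}\Big\|_{1,\infty}
+\Big\|\Big(\sum_n\mathcal E_{n-1}|b_n|^2\Big)^{1/2}\Big\|_{1,\infty}
+\Big\|\Big(\sum_n\mathcal E_{n-1}|c_n^*|^2\Big)^{1/2}\Big\|_{1,\infty}\le K\|x\|_1 .
$$

The same decomposition is bounded in $L^2$, which is what permits interpolation. For classical martingales the inequality was also obtained by Parcet [7].

The proof in [10] turns Cuculescu's projections [2] into a partition of the identity at each time, by taking infinite meets over the levels. It defines $a,b,c$ by triangular double sums in the partitions at two consecutive times. It then needs several lemmas on products of these noncommuting projections, two separate cases for the diagonal part, and triple-sum expansions of the square functions. The later proof of Jiao, Randrianantoanina, Wu and Zhou [5], which covers differentially subordinate martingales, uses the same partitions and a Gundy type decomposition.

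Our purpose is to show that the partitions, and everything built on them, can be dispensed with. We stop $dx$ at the levels $4^{-k}\|x\|_2^2/\|x\|_1$ and write it as the sum of the differences between consecutive stopped sequences. Each difference splits into a diagonal, a column and a row piece by a one-line identity. Because the series starts at the level $\|x\|_2^2/\|x\|_1$, the $L^2$-estimate is just the sum of a geometric series. The three weak-type estimates all have the same proof: the first terms of the series vanish off a small projection, and the remaining terms are small in $L^2$.

The estimate at a single level (Proposition 3.2) is known. It combines Cuculescu's construction with an $L^2$-bound from [9, 10], whose self-adjoint form is in [3], and we include its proof. Telescoping over geometric levels is the classical device behind the fundamental lemma of real interpolation [1, Section 3.3] and behind Weisz's atomic decomposition of weak martingale Hardy spaces [11]. Jiao, Osękowski, Wu and Zuo [4] recently used differences of noncommutative martingales stopped at consecutive levels to study large $p$. Our splitting of a single difference is modelled on the noncommutative Gundy decomposition [8]. The contribution here is the resulting construction of $a,b,c$ and the short verification it allows.

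Section 2 fixes notation and gives a criterion for weak-$L^1$ bounds. Section 3 proves the theorem. Section 4, which is independent of the proof, answers negatively the question in [10, Remark 3.9(ii)] of whether $a,b,c$ can be martingale differences. Section 5 contains some remarks.

## 2. Preliminary definitions

Let $\mathcal M$ be a von Neumann algebra with a normal faithful finite trace $\tau$, not necessarily normalized. For a measurable operator $y$, put

$$
\|y\|_{1,\infty}=\sup_{\lambda>0}\lambda\,\tau\big(\chi_{(\lambda,\infty)}(|y|)\big).
$$

We use the same notation in $\mathcal M\overline\otimes B(l_N^2)$, which has trace $\tau\otimes\mathrm{tr}$ and matrix units $e_{i,j}$. For projections $e,f$, Kaplansky's formula $f-f\wedge e\sim e\vee f-e$ gives

$$
\tau(e\vee f)\le\tau(e)+\tau(f),\qquad \tau(f)\le\tau(f\wedge e)+\tau(\mathbf 1-e). \tag{2.1}
$$

The following form of Chebyshev's inequality will give all our weak-type estimates.

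**Lemma 2.1.** *Let $y\in L^2(\mathcal M)$ and $C,D>0$. Suppose that for every integer $j\ge0$ there is a projection $e\in\mathcal M$ with*

$$
\tau(\mathbf 1-e)\le C(4^j-1)\qquad\text{and}\qquad\|ye\|_2\le D\,2^{-j}.
$$

*Then $\|y\|_{1,\infty}\le4D\sqrt C$.*

*Proof.* Fix $\lambda>0$, and put $f=\chi_{(\lambda,\infty)}(|y|)$ and $\theta=D/(2\sqrt C)$. Let $j\ge0$ be the least integer with $\lambda4^j\ge\theta$, so that $\lambda(4^j-1)\le4\theta$. Let $e$ be the corresponding projection. Since $\lambda^2\tau(f\wedge e)\le\|y(f\wedge e)\|_2^2\le\|ye\|_2^2$, (2.1) yields

$$
\lambda\tau(f)\le C\lambda(4^j-1)+\frac{D^2}{\lambda4^j}\le4C\theta+\frac{D^2}{\theta}=4D\sqrt C.\qquad\square
$$

Let $\mathcal M_1\subset\dots\subset\mathcal M_N\subset\mathcal M$ be von Neumann subalgebras with trace-preserving conditional expectations $\mathcal E_n$, and let $\mathcal E_0=\mathcal E_1$. A *martingale* is a sequence $x=(x_n)_{1\le n\le N}$ with $x_n=\mathcal E_n(x_N)$. We write $x_0=0$, $dx_n=x_n-x_{n-1}$ and $\|x\|_p=\sup_n\|x_n\|_p=\|x_N\|_p$.

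Let $H$ be the Hilbert space of *adapted* sequences $u=(u_n)_{1\le n\le N}$, that is, those with $u_n\in L^2(\mathcal M_n)$, with norm

$$
\|u\|_H=\Big(\sum_n\|u_n\|_2^2\Big)^{1/2}=\|u\|_{L^2(\mathcal M;l^2_C)}=\|u\|_{L^2(\mathcal M;l^2_R)}.
$$

By orthogonality of martingale differences, $\|dx\|_H=\|x\|_2$. The column and row conditioned square functions of $u\in H$ are

$$
\sigma_C(u)=\Big(\sum_n\mathcal E_{n-1}|u_n|^2\Big)^{1/2},\qquad
\sigma_R(u)=\Big(\sum_n\mathcal E_{n-1}|u_n^*|^2\Big)^{1/2}.
$$

**Definition 2.2.** A *stopping sequence* is a sequence of projections $\mathbf 1=q_0\ge q_1\ge\dots\ge q_N$ with $q_n\in\mathcal M_n$ for $n\ge1$. For such a sequence $q$ and $u\in H$, put

$$
\rho(q)=\tau(\mathbf 1-q_N),\qquad T_qu=(q_{n-1}u_nq_n)_{1\le n\le N}.
$$

Each $T_q$ is a contraction on $H$. If $q,q'$ are stopping sequences, so is their termwise meet $r=q\wedge q'$, and

$$
\rho(r)\le\rho(q)+\rho(q'),\qquad T_rT_q=T_rT_{q'}=T_r. \tag{2.2}
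$$

## 3. The weak-type inequality

**Theorem 3.1** (Randrianantoanina [10]). *Let $x=(x_n)_{1\le n\le N}$ be a martingale in $L^2(\mathcal M)$. There are adapted sequences $a,b,c$ in $L^2(\mathcal M)$ such that:*

*($\alpha$) $dx_n=a_n+b_n+c_n$ for $1\le n\le N$;*

*($\beta$) $\|a\|_{L^2(\mathcal M;l_C^2)}+\|b\|_{L^2(\mathcal M;l_C^2)}+\|c\|_{L^2(\mathcal M;l_R^2)}\le36\|x\|_2$;*

*($\gamma$) $\big\|\sum_{n}a_n\otimes e_{n,n}\big\|_{L^{1,\infty}(\mathcal M\overline\otimes B(l_N^2))}+\|\sigma_C(b)\|_{1,\infty}+\|\sigma_R(c)\|_{1,\infty}\le186\|x\|_1$.*

### 3.1. Construction of the decomposition

We first treat a single level.

**Proposition 3.2.** *For every $\lambda>0$ there is a stopping sequence $q$ with*

$$
\rho(q)\le\lambda^{-1}\|x\|_1\qquad\text{and}\qquad\|T_q\,dx\|_H^2\le16\lambda\|x\|_1 .
$$

*Proof.* Suppose first that $x$ is self-adjoint. Starting from $q_0=\mathbf 1$, define

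$$
y_n=q_{n-1}x_nq_{n-1},\qquad q_n=q_{n-1}\chi_{[-\lambda,\lambda]}(y_n),\qquad \pi_n=q_{n-1}-q_n .
$$

Since $q_{n-1}$ commutes with $y_n$, this defines a stopping sequence, and $q_n$ also commutes with $y_n$. Thus $y_n=z_n+v_n$, where

$$
z_n=y_nq_n=q_nx_nq_n,\qquad v_n=y_n\pi_n=\pi_nx_n\pi_n .
$$

By construction, $\|z_n\|_\infty\le\lambda$ and $\|v_n\|_1\ge\lambda\tau(\pi_n)$. Put $z_0=0$.

For a projection $p\in\mathcal M_n$ we have $\|px_np\|_1\le\|px_Np\|_1\le\tau(p|x_N|)$. The first step is the contractivity of $\mathcal E_n$, and the second follows from $x_N=x_N^+-x_N^-$. As $\pi_1+\dots+\pi_N+q_N=\mathbf 1$, we obtain

$$
\sum_n\|v_n\|_1+\|z_N\|_1\le\|x\|_1. \tag{3.1}
$$

In particular, $\rho(q)=\sum_n\tau(\pi_n)\le\lambda^{-1}\|x\|_1$.

The martingale property gives $\tau(z_{n-1}y_n)=\tau(z_{n-1}x_n)=\tau(z_{n-1}x_{n-1})=\|z_{n-1}\|_2^2$. Since $q_{n-1}dx_nq_n=(z_n-z_{n-1})q_n$, it follows that

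$$
\|q_{n-1}dx_nq_n\|_2^2\le\|z_n-z_{n-1}\|_2^2=\|z_n\|_2^2-\|z_{n-1}\|_2^2+2\tau(z_{n-1}v_n).
$$

Summing over $n$ and using (3.1),

$$
\|T_q\,dx\|_H^2\le\lambda\|z_N\|_1+2\lambda\sum_n\|v_n\|_1\le2\lambda\|x\|_1 .
$$

For general $x$, apply this at level $2\lambda$ to the real and imaginary parts of $x$, and let $q$ be the meet of the two stopping sequences. By (2.2), $\rho(q)\le\lambda^{-1}\|x\|_1$ and $\|T_q\,dx\|_H\le2(4\lambda\|x\|_1)^{1/2}$. $\square$

We may assume $x\ne0$. The statement of Theorem 3.1 is unchanged when $x$ and $\tau$ are multiplied by positive constants. Multiplying $x$ by $\|x\|_1/\|x\|_2^2$ and $\tau$ by $\|x\|_2^2/\|x\|_1^2$, we may therefore assume that

$$
\|x\|_1=\|x\|_2=1 .
$$

Upper indices on sequences will be labels, not powers. Let $q^0$ be the constant sequence $\mathbf 1$. For $k\ge1$, let $q^k$ be given by Proposition 3.2 with $\lambda=4^{-k}$. Then

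$$
\rho(q^k)\le4^k,\qquad\|T_{q^k}dx\|_H\le4\cdot2^{-k}\qquad(k\ge0). \tag{3.2}
$$

For $k\ge1$, set

$$
u^k=T_{q^{k-1}}dx-T_{q^k}dx,\qquad r^k=q^{k-1}\wedge q^k .
$$

By (3.2) and (2.2),

$$
dx=\sum_{k\ge1}u^k\ \text{ in }H,\qquad\|u^k\|_H\le12\cdot2^{-k},\qquad\rho(r^k)\le\tfrac54\,4^k,\qquad T_{r^k}u^k=0. \tag{3.3}
$$

The last identity says that $r^k_{n-1}u^k_nr^k_n=0$. Hence

$$
u_n^k=\underbrace{r^k_{n-1}u^k_n(r^k_{n-1}-r^k_n)}_{a^k_n}
+\underbrace{u^k_n(\mathbf 1-r^k_{n-1})}_{b^k_n}
+\underbrace{(\mathbf 1-r^k_{n-1})u^k_nr^k_{n-1}}_{c^k_n}. \tag{3.4}
$$

The sequences $a^k,b^k,c^k$ are adapted, and each has norm at most $\|u^k\|_H\le12\cdot2^{-k}$. Define

$$
a=\sum_{k\ge1}a^k,\qquad b=\sum_{k\ge1}b^k,\qquad c=\sum_{k\ge1}c^k .
$$

These series converge in $H$, and each sum has norm at most $12$. This proves ($\alpha$) and ($\beta$).

### 3.2. The weak-type estimates

By (3.3), for every $j\ge0$,

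$$
\sum_{k=1}^j\rho(r^k)\le\tfrac53(4^j-1),\qquad\sum_{k>j}\|u^k\|_H\le12\cdot2^{-j}. \tag{3.5}
$$

We shall apply Lemma 2.1 with $C=5/3$ and $D=12$, for which $4D\sqrt C<62$. An empty join of projections is $0$, and an empty meet is $\mathbf 1$.

**Proposition A.** *The operator $y=\sum_na_n\otimes e_{n,n}$ satisfies $\|y\|_{1,\infty}\le62$.*

*Proof.* Fix $j\ge0$, and put

$$
p_n=\bigvee_{k=1}^j(r^k_{n-1}-r^k_n),\qquad e=\sum_n(\mathbf 1-p_n)\otimes e_{n,n}.
$$

Then $(\tau\otimes\mathrm{tr})(\mathbf 1-e)=\sum_n\tau(p_n)\le\sum_{k=1}^j\rho(r^k)$. By (3.4), $a_n^k(\mathbf 1-p_n)=0$ for $k\le j$, so $\|ye\|_2\le\sum_{k>j}\|a^k\|_H$. Now use (3.5) and Lemma 2.1 in $\mathcal M\overline\otimes B(l_N^2)$. $\square$

**Proposition B.** *We have $\|\sigma_C(b)\|_{1,\infty}\le62$ and $\|\sigma_R(c)\|_{1,\infty}\le62$.*

*Proof.* Fix $j\ge0$, and put $w=r^1\wedge\dots\wedge r^j$. Then $\tau(\mathbf 1-w_N)\le\sum_{k=1}^j\rho(r^k)$. Since $w_N\le w_{n-1}$ and $\mathcal E_{n-1}(w_{n-1})=w_{n-1}$,

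$$
\|\sigma_C(b)w_N\|_2^2=\sum_n\tau\big(w_N\,\mathcal E_{n-1}|b_n|^2\big)
\le\sum_n\tau\big(w_{n-1}\,\mathcal E_{n-1}|b_n|^2\big)=\sum_n\|b_nw_{n-1}\|_2^2 .
$$

By (3.4), $b^k_nw_{n-1}=0$ for $k\le j$, so $\|\sigma_C(b)w_N\|_2\le\sum_{k>j}\|b^k\|_H$. Now use (3.5) and Lemma 2.1 with $e=w_N$.

Also $(c_n^k)^*w_{n-1}=0$ for $k\le j$, so the same argument applies to $\sigma_R(c)=\sigma_C(c^*)$. $\square$

Propositions A and B give ($\gamma$), and Theorem 3.1 is proved.

## 4. Adapted sequences versus martingale differences

Whether $a,b,c$ can be chosen to be martingale difference sequences was asked in [10, Remark 3.9(ii)], and the question is recorded as open in [5]. They cannot, even if ($\beta$) is dropped.

**Proposition 4.1.** *For every integer $m\ge1$ there is a positive martingale $x$ on a finite probability space, with $\|x\|_1=1$, having the following property. Whenever $dx=a+b+c$ with $a,b,c$ martingale difference sequences, the left side of ($\gamma$) is at least $m/6$.*

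*Proof.* We shall choose integers $1=h_0<h_1<\dots<h_m$ with $h_{k+1}\ge2h_k$. Consider a walk that starts at $x_1=1$ in stage $0$ and moves as follows.

- In stage $k<m$, at a position $i\in\{1,\dots,h_k\}$, it jumps to $h_{k+1}$ and enters stage $k+1$ with probability $1/(h_{k+1}-i+1)$. Otherwise it steps down to $i-1$.
- It is frozen once it reaches $0$ or enters stage $m$.

This is a martingale for its natural filtration $(\mathcal F_n)$, with $\|x\|_1=1$, and it is frozen by time $N=1+h_0+\dots+h_{m-1}$.

Call a pair $(n,A)$ *active* if $2\le n\le N$ and $A$ is an atom of $\mathcal F_{n-1}$ on which the walk is not yet frozen. If $A$ corresponds to stage $k$ and position $i$, then on $A$

$$
|dx_n|\ge1,\qquad\mathcal E_{n-1}|dx_n|^2=h_{k+1}-i\ge h_{k+1}/2. \tag{4.1}
$$

Once in stage $k$, the walk descends to $i\in\{0,\dots,h_k\}$ without jumping with probability

$$
\prod_{l=i+1}^{h_k}\frac{h_{k+1}-l}{h_{k+1}-l+1}=\frac{h_{k+1}-h_k}{h_{k+1}-i}\ge\frac12. \tag{4.2}
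$$

Taking $i=0$, we see by induction that stage $k$ is reached with probability $1/h_k$. By (4.2), each of its $h_k$ positions is then visited in that stage with conditional probability at least $1/2$. Hence

$$
\sum_{(n,A)\text{ active}}\mathbb P(A)\ge m/2. \tag{4.3}
$$

There are finitely many paths by which the walk enters stage $k$. Their least probability $\delta_k>0$ depends only on $h_0,\dots,h_k$. By (4.2), every active atom of stage $k$ has probability at least $\delta_k/2$. Choose $h_{k+1}\ge2h_k$ inductively so large that

$$
(\delta_k/2)\sqrt{h_{k+1}/2}\ge m. \tag{4.4}
$$

Now let $dx=a+b+c$ be a decomposition into martingale differences, and let $(n,A)$ be active. Since $A$ splits into exactly two atoms of $\mathcal F_n$, the functions $a_n,b_n,c_n$ are scalar multiples of $dx_n$ on $A$. The three scalars add up to $1$, so one of them has modulus at least $1/3$.

If for some active pair this holds for $b$ or for $c$, then (4.1) and (4.4) give $\|\sigma_C(b)\|_{1,\infty}+\|\sigma_R(c)\|_{1,\infty}\ge m/3$. Otherwise $|a_n|>1/3$ on $A$ for every active pair, and (4.3) gives

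$$
\Big\|\sum_na_n\otimes e_{n,n}\Big\|_{1,\infty}\ge\frac13\sum_n\mathbb P\big(|a_n|>1/3\big)\ge m/6.\qquad\square
$$

## 5. Concluding remarks

(i) The proof never uses $\tau(\mathbf 1)<\infty$. Theorem 3.1 therefore holds, with the same constants, for finite martingales in $L^1\cap L^2$ of a semifinite algebra whose filtration has trace-preserving conditional expectations.

(ii) Let $x,y$ be finite self-adjoint $L^2$-martingales. Suppose $y$ is weakly differentially subordinate to $x$, meaning that $p\,dy_n\,p\,dy_n\,p\le p\,dx_n\,p\,dx_n\,p$ for all projections $p\in\mathcal M_{n-1}$ (with $\mathcal M_0=\mathcal M_1$). Taking $p=q_{n-1}$ gives $\|T_q\,dy\|_H\le\|T_q\,dx\|_H$ for every stopping sequence $q$. Thus (3.2) holds with $dy$ in place of $dx$, and the rest of the proof applies unchanged. For such martingales this recovers the weak-type inequality of [5, Theorem 4.1].

(iii) The interpolation argument of [10, Section 4] uses only the statement of Theorem 3.1. The orders of the constants in the noncommutative Burkholder inequalities obtained there can therefore be based on the present proof. The one order left open in [10] is shown in [4] to be $p/\log p$.
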